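# Large cyclic polytopes have no antiprism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbins proved that in every dimension $d\ge4$ some polytope has no antiprism, no interval polytope and no balanced pair. This answered a question of Lindström. His proof uses the machinery of the universality theorem for 4-polytopes. We give a short, self-contained proof of a stronger statement: every $d$-polytope whose graph contains a sufficiently large clique is such an example. In particular, large cyclic polytopes are examples. The only tools are Ramsey's theorem and a packing argument.

## 1. Introduction

Let $P$ be a convex $d$-polytope. Its face lattice includes $\emptyset$ and $P$. For faces $F\subseteq G$, the interval $[F,G]$ is the set of faces between $F$ and $G$.

* An **interval polytope** of $P$ is a convex polytope whose poset of nonempty faces is isomorphic to the poset of these intervals, ordered by inclusion.
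* An **antiprism** of $P$ is a polytope dual to an interval polytope. By polarity, $P$ has an antiprism if and only if it has an interval polytope.
* A **balanced pair** for $P$ consists of two realizations $P_1,P_2\subset\mathbb R^d$ of its combinatorial type, each with the origin in its interior, with the following property. For nonempty faces $G$ and $F$, the relative interior of the normal cone of $P_1$ at $G$ meets the relative interior of the face $F$ of $P_2$ if and only if $G\subseteq F$.

### Previous results

Grünbaum [10, p. 66] and Lindström [11] asked whether every polytope has an antiprism, or equivalently an interval polytope. Broadie [4] showed that perfectly centered polytopes do. Björner [3] announced that all 3-polytopes do; see [7, Theorem 3.4] for a proof. Gleason and Hubard [9] showed that the antiprism always exists as an abstract polytope. For convex polytopes, Dobbins answered the question negatively.

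**Dobbins's theorem** [7, Theorem 3.9]. *In every dimension $d\ge4$ there is a polytope that has no balanced pair, no antiprism and no interval polytope.*

His proof has three parts.

1. No two projective copies of a certain 12-gon are balanced.
2. Balance passes to faces, up to projective transformations.
3. There is a "stamp" 4-polytope that has a projective copy of this 12-gon as a face in every realization.

Stamps were first constructed by Below [2]. Dobbins builds his from Lawrence extensions, connected sums, and Richter-Gebert's polytopes for addition and multiplication [14]. To my knowledge this is the only proof so far, and the recent accounts [8, 12] refer to it. Ferroni and Riccardi [8, Section 5] record as unknown whether the class of face posets of rational polytopes is closed under taking the poset of intervals.

### What is new

Ramsey's theorem [13] says that for all $k\le\ell$ there is a least integer $R_k(\ell)$ with the following property. Whenever the $k$-subsets of a set of that size are colored with three colors, some $\ell$-subset has all its $k$-subsets of one color. Throughout, put
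$$r=d+1,\qquad m=21^{r^2}+1,\qquad N(d)=R_3\bigl(R_4(2m)\bigr).$$

**Theorem 1.** *A $d$-polytope with $N(d)$ pairwise adjacent vertices has no balanced pair, no antiprism and no interval polytope.*

**Corollary 2.** *For $d\ge4$ and $n\ge N(d)$, the cyclic polytope*
$$C_d(n)=\operatorname{conv}\{(t,t^2,\dots,t^d):t=1,\dots,n\}$$
*has no balanced pair, no antiprism and no interval polytope.*

*Proof.* For $i\ne j$, the polynomial $(t-i)^2(t-j)^2$ is an affine function of $(t,\dots,t^d)$. It is nonnegative and vanishes only at $t=i,j$. So any two of the $n$ points span an edge, and Theorem 1 applies. ∎

Corollary 2 gives Dobbins's theorem in full, with examples that are simplicial and have integer vertices. In particular, it answers the question about rational polytopes negatively. A lattice and its dual have isomorphic interval posets, so the duals of these examples are simple polytopes without antiprisms.

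The proof of Theorem 1 uses none of the three parts above and no other result of [7]. In Section 2, a clique gives a matrix of rank at most $d+1$ that satisfies an asymmetric triangle inequality. In Section 3, we show that such a matrix has bounded size.

We bypass, and do not reprove, the stamp theorem and the general reduction principle that Dobbins derives from it. The number $N(d)$ is enormous, and we do not claim a smaller example than his.

## 2. From a clique to a matrix

Call a real $n\times n$ matrix $D$ **admissible** if it has the following three properties.

* **(P)** $D_{aa}=0$, and $D_{ab}>0$ for $a\neq b$.
* **(R)** The rows of $D$ and the all-ones vector $\mathbf 1$ span a space of dimension at most $r$.
* **(T)** For all distinct $a,b,c$,
$$\frac{D_{ac}}{D_{ab}}+\frac{D_{bc}}{D_{ba}}\ \ge\ 1 .$$

**Lemma 3.** *Let $P$ be a $d$-polytope with pairwise adjacent vertices labeled $1,\dots,n$. If $P$ has an interval polytope or a balanced pair, then there is an admissible $n\times n$ matrix.*

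*Proof.* **Interval polytope.** Let $I$ be an interval polytope of $P$. A maximal chain of intervals has $d+2$ members, so $\dim I=d+1=r$, and we may assume $I\subset\mathbb R^r$. Write $x_F$ for the vertex $[F,F]$ of $I$. It lies on the face $[G,H]$ exactly when $G\subseteq F\subseteq H$. Translate $I$ so that $x_P=0$.

For each $a$, the interval $[a,P]$ is a facet of $I$ that contains $x_P$ but not $x_\emptyset$. Let $h_a$ be the linear functional that vanishes on this facet and has $h_a(x_\emptyset)=1$. It is positive on the rest of $I$. Put
$$D_{ab}=h_b(x_a).$$
Then (P) holds. The linear map $x\mapsto(h_1(x),\dots,h_n(x))$ on $\mathbb R^r$ sends $x_a$ to row $a$ of $D$ and sends $x_\emptyset$ to $\mathbf 1$. This gives (R).

For an edge $ab$ of $P$, the face $[\emptyset,ab]$ of $I$ is a quadrilateral with vertices $x_\emptyset,x_a,x_{ab},x_b$ in cyclic order. Its diagonals cross, so
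$$x_\emptyset+\nu x_{ab}=\lambda x_a+\mu x_b\qquad\text{for some }\lambda,\mu,\nu>0 .$$
Applying $h_b$, $h_a$ and $h_c$ gives, respectively,
$$1=\lambda D_{ab},\qquad 1=\mu D_{ba},\qquad 1\le\lambda D_{ac}+\mu D_{bc}.$$
This is (T).

**Balanced pair.** Let $(P_1,P_2)$ be balanced. We use only the following consequence of the case $G=F$ of the definition.

* **(B)** For each vertex or edge $F$, there is a point $y$ in the relative interior of the face $F$ of $P_2$ such that $\langle y,\cdot\rangle$ is maximized over $P_1$ exactly on the face $F$ of $P_1$.

Let $p_a$ and $q_a$ be the vertices of $P_1$ and $P_2$ labeled $a$, and put
$$D_{ab}=\langle q_a,\,p_a-p_b\rangle .$$
Property (P) follows from (B) for vertices. Each row of $D$, and also $\mathbf 1$, lists the values at $p_1,\dots,p_n$ of an affine function on $\mathbb R^d$. This gives (R).

Apply (B) to the edge $ab$, and write $y=\lambda q_a+\mu q_b$ with $\lambda,\mu>0$. The function $c\mapsto\lambda D_{ac}+\mu D_{bc}$ equals a constant minus $\langle y,p_c\rangle$. So it is minimized at both $c=a$ and $c=b$, and
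$$\lambda D_{ac}+\mu D_{bc}\ \ge\ \lambda D_{ab}=\mu D_{ba}>0 .$$
Dividing by this common value gives (T). ∎

## 3. Admissible matrices have bounded size

Theorem 1 follows at once from Lemma 3 and the next statement.

**Proposition 4.** *An admissible matrix has fewer than $N(d)$ rows.*

For motivation, suppose that $D$ is symmetric. Then (T) is the triangle inequality. It makes the columns of $D$ pairwise antipodal, and the packing argument of Danzer and Grünbaum [6] bounds their number. We use Ramsey's theorem to make a packing argument work without symmetry.

Call a real square matrix $A$ **dominant** if its diagonal entries are positive and
$$|A_{ij}A_{ji}|\le\tfrac9{10}\,A_{ii}A_{jj}\qquad\text{for all }i\ne j .$$
The next lemma is a variant of the standard fact that perturbed identity matrices have large rank; see Alon [1].

**Lemma 5.** *No $m\times m$ matrix of rank at most $r$ is dominant.*

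*Proof.* Suppose that $A$ is such a matrix, and put $M_{ij}=A_{ij}A_{ji}/(A_{ii}A_{jj})$. Write $A_{ij}=\langle u_i,v_j\rangle$ with $u_i,v_j\in\mathbb R^r$. Then $A_{ij}A_{ji}=\langle u_i\otimes v_i,\ v_j\otimes u_j\rangle$, so the row space $W$ of $M$ has dimension at most $r^2$.

Give $W$ the maximum norm. Since $M_{ii}=1$ and $|M_{ij}|\le\frac9{10}$ for $i\neq j$, the rows of $M$ have norm $1$ and pairwise distances at least $\frac1{10}$. The open balls in $W$ of radius $\frac1{20}$ about the rows are therefore disjoint. They lie in the ball of radius $\frac{21}{20}$ about $0$. Comparing volumes gives $m\le21^{r^2}$, a contradiction. ∎

*Proof of Proposition 4.* Suppose that $D$ is admissible and has at least $N(d)$ rows. Admissibility is preserved if we restrict to a subset of the indices, reverse the order of the indices, or multiply rows by positive numbers.

**Step 1. We may assume that $D$ has $R_4(2m)$ rows and**
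$$D_{ba}<\tfrac14D_{bc}\qquad\text{for all }a<b<c. \tag{1}$$

Color each triple $a<b<c$ according to whether $D_{ba}/D_{bc}$ is less than $\frac14$, lies in $[\frac14,4]$, or is greater than $4$. Restrict to a monochromatic set of $R_4(2m)\ge m+2$ indices. The first color gives (1). The third color gives (1) after reversing the order.

Suppose that the set has the middle color, and let $b$ be neither its first nor its last index. Two entries of row $b$ on opposite sides of the diagonal are within a factor $4$ of each other. Two entries on the same side are then within a factor $16$, by comparison with an entry on the other side. Restrict the matrix
$$A_{bc}=1-\frac{D_{bc}}{\max_e D_{be}}$$
to $m$ indices other than the first and last. Its diagonal entries are $1$, and its other entries lie in $[0,\frac{15}{16}]$. It is dominant because $(\frac{15}{16})^2<\frac9{10}$, and it has rank at most $r$ by (R). This contradicts Lemma 5.

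**Step 2. We may further assume that $D$ has $2m$ rows and**
$$\tfrac34\le\frac{D_{ac}D_{be}}{D_{ae}D_{bc}}\le\tfrac43\qquad\text{for all }a<b<c<e. \tag{2}$$

Color each quadruple according to whether this ratio is less than $\frac34$, lies in $[\frac34,\frac43]$, or is greater than $\frac43$. Restrict to a monochromatic set of $2m$ indices. The middle color gives (2).

Suppose that the set has another color. Let $a_1<\dots<a_m$ be its first $m$ indices. List the remaining indices as $c_1,\dots,c_m$, in decreasing order for the first color and in increasing order for the third. In both cases the positive matrix $A_{ij}=D_{a_ic_j}$ satisfies $A_{ij}A_{ji}<\frac34A_{ii}A_{jj}$ for $i<j$. It is dominant and has rank at most $r$, again contradicting Lemma 5.

**Step 3. Conditions (1), (2) and (T) give a dominant matrix.**

Keep $m+2$ of the indices and rename them $0,1,\dots,m+1$ in order. Scale the rows so that $D_{b,m+1}=1$ for $0\le b\le m$. This does not affect (1) or (2). For $1\le b,c\le m$ put
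$$s_b=D_{b0},\qquad t_c=D_{0c},\qquad A_{bc}=s_b+t_c-D_{bc}.$$
(For a metric, $A_{bc}$ is twice the Gromov product based at $0$.) Row $b$ of $A$ is a linear combination of $\mathbf 1$ and rows $0$ and $b$ of $D$, restricted to the columns $1,\dots,m$. So $A$ has rank at most $r$. Its diagonal entries are $A_{bb}=s_b+t_b>0$.

Fix $1\le b<c\le m$ and write $\rho=D_{bc}$. Condition (1) for $(0,b,c)$ and condition (2) for $(0,b,c,m+1)$ say that
$$s_b<\tfrac14\rho,\qquad \tfrac34\rho\le t_c\le\tfrac43\rho. \tag{3}$$
Hence
$$|A_{bc}|\le s_b+|t_c-\rho|\le\tfrac7{12}\,\rho. \tag{4}$$

Now apply (T) to the pair $0,c$ with third index $b$, and to the pair $b,c$ with third index $0$:
$$\frac{t_b}{t_c}+\frac{D_{cb}}{s_c}\ge1,\qquad \frac{s_b}{\rho}+\frac{s_c}{D_{cb}}\ge1 .$$
These inequalities rearrange to
$$-\frac{s_bs_c}{\rho-s_b}\ \le\ s_c-D_{cb}\ \le\ \frac{t_bs_c}{t_c}.$$
Since $A_{cb}=t_b+(s_c-D_{cb})$ and $t_b>0$, we get
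$$-\frac{s_bs_c}{\rho-s_b}\ \le\ A_{cb}\ \le\ \frac{t_b(s_c+t_c)}{t_c}.$$
Both numerators are at most $(s_b+t_b)(s_c+t_c)=A_{bb}A_{cc}$. By (3), both denominators are at least $\frac34\rho$. Together with (4), this gives
$$|A_{bc}A_{cb}|\ \le\ \frac{7\rho}{12}\cdot\frac{4}{3\rho}\,A_{bb}A_{cc}\ =\ \frac79\,A_{bb}A_{cc}.$$
So $A$ is a dominant $m\times m$ matrix of rank at most $r$, contradicting Lemma 5. ∎

This completes the proof of Theorem 1, and hence of Dobbins's theorem.

## 4. Toppling

Dobbins deduces from his theorem that every realization of his polytope has a face on which it cannot rest without toppling, wherever its center of mass lies. Our examples have the same property.

**Corollary 6.** *Let $P\subset\mathbb R^d$ be a $d$-polytope with $N(d)$ pairwise adjacent vertices, and let $o\in\mathbb R^d$. Then $P$ has an edge or a 2-face $F$ such that the orthogonal projection of $o$ onto the affine hull of $F$ is not in the relative interior of $F$.*

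*Proof.* Take $o$ as the origin, and let $z_F$ be its projection onto the affine hull of $F$. Suppose that $z_F$ lies in the relative interior of $F$ for every edge and every 2-face $F$.

Let $G$ be a vertex or an edge, and let $F\supset G$ be a face of dimension $\dim G+1$. The vector $z_G-z_F$ is parallel to $F$ and orthogonal to $G$, and it points from the relative interior of $F$ to $G$. So it is an outer normal of $G$ within $F$. Since $\langle z_F,\cdot\rangle$ is constant on $F$, the functional $\langle z_G,\cdot\rangle$ is constant on $G$ and strictly smaller on $F\setminus G$.

These faces $F$ generate the tangent cone of $P$ along $G$. Hence $\langle z_G,\cdot\rangle$ is maximized over $P$ exactly on $G$, and the pair $(P,P)$ satisfies (B). The proof of Lemma 3 now gives an admissible matrix with $N(d)$ rows, contradicting Proposition 4. ∎

Large cyclic polytopes were used earlier as counterexamples to related scribability problems by Chen and Padrol [5], with a different argument. We leave open the problem of finding the least $n$ for which $C_4(n)$ has no antiprism.
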